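\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[centering,includehead,width=140mm,height=21cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
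\newcommand{\hh}{{\mathfrak h}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The Realizability Loci of Curves in a Tropical Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical geometry, tropical realizability, line arrangements,
  universality}

\begin{abstract}
  Let $M$ be a connected simple matroid of rank $3$. All planes $E$ in an
  algebraic torus with this matroid have the same tropicalization, but whether
  a tropical curve in it comes from an algebraic curve in $E$ may depend on $E$
  and on the characteristic of the ground field. We determine all the ways in
  which it can do so: a set of planes is the locus where some tropical curve is
  realizable if and only if it is constructible over $\ZZ$. As a consequence we
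  obtain a Torelli theorem. A complex plane with matroid $M$ is determined, up
  to torus translations and automorphisms of $\CC$, by the tropical curves that
  are realizable in it, and also by those that have a realizable multiple. For
  the general plane in a $3$-dimensional torus, the sets of characteristics in
  which a tropical curve is realizable are exactly the finite sets of primes and
  their complements. For disconnected matroids realizability does not depend on
  the plane at all.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec-intro}

A plane $E$ in an algebraic torus is the complement of a line arrangement in
$\PP^2$. Its tropicalization is the Bergman fan $B(M)$ of the matroid $M$ of the
arrangement \cite{AK06}. This fan records which lines are concurrent, and it
forgets both their positions and the ground field. To study curves in $E$ by
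tropical methods one has to know which balanced $1$-dimensional fans $C$ in
$B(M)$ are tropicalizations of such curves. This is the \emph{relative
realization problem}, and ideally its answer would be a combinatorial rule in
terms of $C$ and $M$.

Necessary conditions of this kind were found by Bogart and Katz \cite{BK12} and
by Brugall\'e and Shaw \cite{BS15}. Gathmann, Schmitz and Winstel \cite{GSW13}
gave an algorithm that decides the problem for any given $C$ and $E$, later
extended to non-constant coefficients by Birkmeyer and Gathmann \cite{BG14}.
Their computations led them to doubt that a simple general rule exists. In fact,
some examples were known in which the answer depends on more than $C$ and $M$.
For six lines without triple points, three of the double points may or may not
be collinear, and a tropical line detects this \cite[Remark 1.7]{BS15}; see also
\cite[Section 7]{BK12}. For four lines there are tropical cubics that behave
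differently in characteristics $0$ and $2$ \cite[Example 5.24]{GSW13}.
Brugall\'e and Shaw drew attention to such finer obstructions in
\cite[Section 1.3]{BS15}. The examples leave open how much of the geometry of $E$
the realization problem can see.

We will show that it sees all of it. Call the set of planes with matroid $M$ in
which $C$ is realizable, over algebraically closed fields of all
characteristics, the \emph{realizability locus} of $C$. By the algorithm of
\cite{GSW13} it is constructible over $\ZZ$, i.\,e.\ described by a finite
Boolean combination of polynomial equations with integer coefficients. Our main
result is the converse (see Theorem \ref{thm-main}):
\begin{quote} \itshape
  If $M$ is connected, every constructible set of planes with matroid $M$ that
  is invariant under torus translations is the realizability locus of a tropical
  curve in $B(M)$.
\end{quote}
Wherever it is realizable, this tropical curve is realizable by an irreducible
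curve. For a non-empty open set of planes one can also choose a curve that has
no realizable multiple outside this set (see Theorem \ref{thm-open}). The
hypothesis on $M$ cannot be weakened. It only excludes arrangements in which all
lines but one pass through a common point, and for these realizability is purely
combinatorial (see Proposition \ref{prop-disconnected}).

It follows that the list of realizable tropical curves is a complete invariant
of the plane. It determines the characteristic and all algebraic relations among
the cross-ratios of the arrangement, so over $\CC$ it determines $E$ up to
translations and field automorphisms. The same holds for the list of curves with
a realizable multiple (see Corollary \ref{cor-torelli}). Hence a complete
criterion for relative realizability has to use all of this information about
$E$, even if one is willing to rescale the multiplicities.

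The results are already of interest for the smallest tropical planes. For four
general lines, i.\,e.\ for the standard tropical plane $L^3_2$, they show that
the possible sets of characteristics of a tropical curve are the finite sets of
primes and their complements (see Corollary \ref{cor-char}). For five general
lines the planes are given by
  \[ x_0+x_1+x_2+x_3=0 \quad\text{and}\quad x_4 = a\,x_0+b\,x_1+x_3 \]
with distinct $a,b \neq 0,1$. In their common tropicalization there is a curve
that is realizable over $\CC$ only for $(a,b)=(2,3)$, and another one that is
realizable if and only if $b^2=a^3+17$ (see Example \ref{ex-five}).

Our theorem is a relative of Mn\"ev's universality theorem \cite{Mne88}, from
which Katz and Payne deduced Murphy's law for realization spaces of tropical
fans \cite{KP11}. In these results polynomial equations are encoded by enlarging
the matroid. Here the matroid is arbitrary but fixed, so no auxiliary lines are
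available, and the equations have to be encoded in the slopes and multiplicities
of the curve alone. Loci in a family of curves with a given tropicalization were
studied from an algorithmic point of view by Tripoli \cite{Tri18}.

The proof uses birational geometry. In section \ref{sec-planes} we recall that
tropical curves correspond to divisor classes on the compactifications of $E$
obtained by blowing up nodes of the boundary. These compactifications dominate
all toric surfaces blown up at a general point, a class of surfaces known to be
complicated \cite{CLTU23}. In section \ref{sec-swaps} we combine the symmetry
that exchanges two of four general lines with monomial coordinate changes. This
gives so many morphisms between blown-up toric surfaces that they approximate all
formal automorphisms over $\ZZ$ tangent to the identity along a boundary curve.
In section \ref{sec-jets} the cross-ratios of $E$ enter by elementary
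transformations, in the form used by Gross, Hacking and Keel \cite{GHK15}. We
can then map one fixed boundary component to a curve germ whose Taylor
coefficients, in a long range, are prescribed polynomials in the cross-ratios.
Both sections generate formal automorphisms from commutators of leading terms, a
method familiar from Anick's approximation theorem \cite{Ani83}. Finally, in
section \ref{sec-loci} we express any constructible condition as a Pad\'e
approximation problem for such a germ.

The tropical curves obtained in this way have very large degree, and we make no
attempt to bound it. Nor do we classify the loci where some unspecified multiple
of a tropical curve is realizable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Planes and Their Compactifications} \label{sec-planes}

We first fix our setting and translate the realization problem into a question
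about linear systems.

\begin{notation}[Planes and tropical curves] \label{not-planes}
  Throughout the paper, $M$ is a simple matroid of rank $3$ on $\{0,\dots,n\}$
  that is representable over some field. (Parallel elements would only repeat a
  coordinate up to a scalar.) A \emph{plane} consists of an algebraically closed
  field $K$ and the intersection $E$ of the torus of $\PP^n_K$ with a
  $2$-dimensional linear subspace $\overline E$ on which the coordinates
  $x_0,\dots,x_n$ represent $M$. The field $K$ is allowed to vary with $E$.

  We write $L_i \subset \overline E$ for the line $x_i=0$, and $p_{ij}$ for
  $L_i \cap L_j$. These \emph{intersection points} correspond to the flats of
  rank $2$. The tropicalization of $E$ is the fan $B(M)$. It has one ray for each
  line and each intersection point, spanned by the indicator vector of the flat,
  and one $2$-dimensional cone for each incident pair \cite{AK06}.

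  A \emph{tropical curve} is a balanced $1$-dimensional rational fan in $B(M)$
  with non-negative integer multiplicities. It is \emph{realizable} in $E$ if it
  is the tropicalization of an effective $1$-cycle in $E$.
\end{notation}

\begin{definition}[Constructible sets and realizability loci]
    \label{def-constructible}
  A set $S$ of planes is \emph{constructible} if it is invariant under torus
  translations and described by a finite Boolean combination of equations $G=0$,
  where the $G$ are homogeneous polynomials over $\ZZ$ in the Pl\"ucker
  coordinates of $\overline E$. It is \emph{open} if this description can be
  chosen to be of the form ``$G_0 \neq 0$ or \dots\ or $G_m \neq 0$''.

  The \emph{realizability locus} $\Loc(C)$ of a tropical curve $C$ is the set of
  all planes in which $C$ is realizable.
\end{definition}

We recall the criterion of \cite[Algorithm 4.15]{GSW13}. To a tropical curve $C$
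it assigns a degree $d$ and, for each basis $A$ of $M$, a lattice polygon
$\Pi_A$. Then $C$ is realizable in $E$ if and only if there is a form of degree
$d$ on $\overline E$ that has Newton polygon $\Pi_A$ in the coordinates
$(x_i)_{i \in A}$, for every $A$.

\begin{lemma} \label{lem-constructible}
  Every realizability locus is constructible.
\end{lemma}

\begin{proof}
  Invariance under translations is clear. The criterion above asks for certain
  linear forms in the coefficients of a polynomial to vanish, and for finitely
  many others to be non-zero. As $K$ is infinite, this is possible if and only if
  no form of the second kind lies in the span of those of the first kind. This
  is a Boolean combination of rank conditions. The entries of the matrices
  involved are integer polynomials in the entries of the base change matrices,
  which are up to sign ratios of Pl\"ucker coordinates.
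\end{proof}

\begin{construction}[Compactifications] \label{constr-compact}
  Blowing up all intersection points in $\overline E$ gives a compactification of
  $E$ whose boundary has simple normal crossings. Its components correspond to
  the rays of $B(M)$, and its nodes to the $2$-dimensional cones. Blowing up a
  node corresponds to the star subdivision of its cone. For a fan $\Sigma$
  obtained from $B(M)$ by such subdivisions we denote the resulting surface by
  $E_\Sigma$. We identify rays with their primitive generators $\nu$, and write
  $B_\nu$ for the corresponding boundary components. A monomial $\chi$ then has
  divisor $\sum_\nu \gen{\chi,\nu} \, B_\nu$.
\end{construction}

The following dictionary is standard; compare \cite{BS15,KP11}.

\begin{lemma}[Tropical curves as divisor classes] \label{lem-classes}
  Let $\calL$ be a divisor class on $E_\Sigma$ with $\calL \cdot B_\nu \ge 0$ for
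  all $\nu$. Then the rays $\nu$ with the multiplicities $\calL \cdot B_\nu$ form
  a tropical curve $C$. For $k \ge 1$, the effective cycles in $E$ with
  tropicalization $kC$ are exactly the restrictions of the members of $|k\calL|$
  that contain no node of the boundary.
\end{lemma}

\begin{proof}
  The fan is balanced since $\calL$ has degree $0$ on the divisors of all
  monomials. The tropicalization of a curve is the sum of the contributions of
  its branches at the boundary, each given by the vanishing orders of the
  monomials \cite[Theorem 1.1]{ST08}. A branch that meets only $B_\nu$, with
  intersection multiplicity $a$, contributes $a\nu$. A branch through a node
  $B_\nu \cap B_{\nu'}$ contributes $a\nu+a'\nu'$ with $a,a'>0$, which does not
  lie on a ray of $\Sigma$. So an effective cycle tropicalizes to $kC$ if and
  only if its closure avoids the nodes and has the same intersection numbers with
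  all $B_\nu$ as $k\calL$. The $B_\nu$ generate the Picard group, on which the
  intersection form is non-degenerate, so the closure is then a member of
  $|k\calL|$. Conversely, a member that avoids the nodes contains no boundary
  component, and thus is the closure of its restriction to $E$.
\end{proof}

Next we need coordinates, both on $E$ and on the set of all planes.

\begin{construction}[Four general lines] \label{constr-four}
  On the projective plane $x_0+x_1+x_2+x_3=0$ consider the functions
    \[ u = -\frac{x_0}{x_1} \quad\text{and}\quad v = -\frac{x_2}{x_3},
       \qquad\text{which satisfy}\quad \frac{1-v}{u-1} = \frac{x_1}{x_3}. \]
  They identify its blow-up in $p_{01}$ and $p_{23}$ with the blow-up of
  $\PP^1 \times \PP^1$ in $(1,1)$. The lines $L_0,L_1,L_2,L_3$ become the curves
  $u=0$, $u=\infty$, $v=0$, $v=\infty$. The exceptional curves over $p_{01}$ and
  $p_{23}$ become the strict transforms of $v=1$ and $u=1$. The diagonal
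  $x_0+x_1=0$ becomes the exceptional curve over $(1,1)$, and the diagonal
  $x_0+x_3=0$ becomes the strict transform of $uv=1$.
\end{construction}

\begin{construction}[Parameters of a plane] \label{constr-parameters}
  Let $M$ be connected, i.\,e.\ assume that any two elements lie in a common
  circuit. We number the elements so that $\{0,1,2,3\}$ is a circuit and
  \begin{equation} \label{eq-frame}
    \text{either $p_{01}$ lies on only two lines, or no intersection point
      does.}
  \end{equation}
  This is possible. If some flat of rank $2$ has two elements, we call them $0$
  and $1$, and a circuit containing them must have four elements. Otherwise we
  take two flats of rank $2$ with a common element, and choose two further
  elements in each of them.

  Given a plane $E$, we rescale the coordinates so that $x_0+x_1+x_2+x_3=0$, and
  set
    \[ x = -\frac{x_0}{x_1}, \qquad y = -\frac{x_2}{x_3}, \qquad z = y-1. \]
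  The function $y$ is a coordinate on each of $L_0$ and $L_1$. It has the values
  $0,1,\infty$ at the points $p_{ij}$ with $i,j \le 3$. Let $q_1,\dots,q_s$ be
  the other intersection points on $L_0 \cup L_1$, numbered by means of $M$. We
  put $\epsilon_i=1$ if $q_i \in L_0$, and $\epsilon_i=-1$ if $q_i \in L_1$. The
  \emph{parameters} of $E$ are the cross-ratios
    \[ \kappa_i(E) = \frac 1{1-y(q_i)} \quad \in K \backslash \{0,1\}. \]
  Let $\Lambda = \ZZ[\kappa_1,\dots,\kappa_s]$ be the polynomial ring. For any
  object $g$ with coefficients in $\Lambda$ we denote by $g_E$ its specialization
  at the parameters of $E$.
\end{construction}

\begin{lemma}[The parameters determine the plane] \label{lem-parameters}
  Let $M$ be connected. Then a plane is determined up to translation by its
  ground field and its parameters. A set of planes is constructible if and only
  if it is described by a Boolean combination of equations $g_E=0$ with
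  $g \in \Lambda$. It is open if and only if it is described by a finite
  disjunction of conditions $g_E \neq 0$.
\end{lemma}

\begin{proof}
  We claim that there are linear forms in $x_1,x_2,x_3$ over $\Lambda$ that
  specialize, for every $E$, to non-zero equations of $L_0,\dots,L_n$. This is
  clear for $L_0$ and $L_1$. In the coordinates $x_0,\dots,x_3$ the point $q_i$
  is $(0:-1:1-\kappa_i:\kappa_i)$ or $(-1:0:1-\kappa_i:\kappa_i)$. A line that
  does not pass through $p_{01}$ joins two distinct intersection points on $L_0$
  and $L_1$ that are specified by $M$, so a cross product gives its equation. Now
  let $L_j$ with $j \neq 0,1$ pass through $p_{01}$. By \eqref{eq-frame} the
  point $p_{2j}$ lies on a third line $L_k$. Neither $L_2$ nor $L_k$ passes
  through $p_{01}$, so cross products give first $p_{2k}$ and then $L_j$. This
  proves the claim.

  These linear forms define a translate of $E$, whose Pl\"ucker coordinates are
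  their $3 \times 3$ minors. So every description as in Definition
  \ref{def-constructible} gives one in terms of the parameters. Conversely,
  cross-ratios are invariant under translations and are quotients of products of
  non-zero Pl\"ucker coordinates, so the other direction follows by clearing
  denominators.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Swaps of Blown-up Toric Surfaces} \label{sec-swaps}

By Construction \ref{constr-four}, the complement of four general lines is an
open subset of a torus blown up at one point. The blown-up torus has monomial
automorphisms, whereas the four lines can be permuted. In this section we show
that these two kinds of symmetries together generate enough maps to approximate
formal automorphisms (see Proposition \ref{prop-approx}).

\begin{notation}[Blown-up toric surfaces] \label{not-toric}
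  Let $T = \Spec K[x^{\pm1},y^{\pm1}]$. Monomials are paired with $\ZZ^2$ by
  $\gen{x^iy^j,(a,b)} = ia+jb$. From now on, a \emph{fan} $\Delta$ is a smooth
  complete fan in $\RR^2$. We denote by $X(\Delta)$ the blow-up of its toric
  surface in $(1,1) \in T$. For a ray $\nu$ let $D_\nu$ be the toric divisor, and
  $D_\nu^\circ$ its open orbit. We set $\rho=(1,0)$ and $D_\pm = D_{\pm\rho}$.
  Thus $D_+^\circ$ and $D_-^\circ$ are given by $x=0$ and $x=\infty$, and both
  have the coordinate $y \in K^*$.

  The Picard group of $X(\Delta)$ is generated by the $D_\nu$ and the exceptional
  curve, and as a lattice it does not depend on $K$. All maps in this section are
  given by formulas over $\ZZ$ and considered for all $K$ at once. A morphism
  $X(\Delta') \to X(\Delta)$ is called \emph{uniform} if its pull-back map on
  Picard groups is independent of $K$. For example, refinements of fans induce
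  uniform morphisms.
\end{notation}

\begin{construction}[Swaps] \label{constr-swap}
  Let $(u,v)$ be a basis of the group of monomials, and let $\tau \in \ZZ^2$ be
  given by $\gen{u,\tau}=1$ and $\gen{v,\tau}=-1$. The \emph{swap} associated to
  $(u,v)$ is the birational involution $\sigma$ of $T$ with
  \begin{equation} \label{eq-swap}
    \sigma^* \chi = \chi \cdot \Big( \frac{1-v}{u-1} \Big)^{\gen{\chi,\tau}}
    \qquad\text{for all monomials $\chi$}.
  \end{equation}
  In terms of Construction \ref{constr-four} it exchanges $x_1$ and $x_3$.

  When discussing a swap we use the coordinates
  $(\gen{u,\cdot\,},\gen{v,\cdot\,})$ on $\RR^2$. The \emph{mirror image} of a
  vector is obtained by exchanging these coordinates. A fan is \emph{adapted} to
  $\sigma$ if it contains the rays $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$, has no
  other rays in the second and fourth quadrant, and is mirror symmetric in the
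  third quadrant. If a fan has no rays in the open second and fourth quadrant
  except possibly $\pm(1,-1)$, it has an adapted refinement: add the six rays and
  the missing mirror images, and take the minimal resolution.
\end{construction}

\begin{lemma}[Swaps are automorphisms] \label{lem-swap}
  If $\Delta$ is adapted to the swap $\sigma$, then $\sigma$ is a uniform
  automorphism of $X(\Delta)$. For a ray $\nu$ in the open first quadrant it acts
  on $D_\nu^\circ$ as the translation by $(-1)^\tau \in T$. For a ray $\nu$ in
  the open third quadrant it maps $D_\nu^\circ$ onto $D_{\nu'}^\circ$, where
  $\nu'$ is the mirror image of $\nu$.
\end{lemma}

\begin{proof}
  Assume first that $\Delta$ has only the six required rays. By Construction
  \ref{constr-four}, the surface $X(\Delta)$ is then the blow-up of the plane
  $x_0+x_1+x_2+x_3=0$ in $p_{01},p_{23},p_{03},p_{12}$. Exchanging $x_1$ and
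  $x_3$ permutes these points, so $\sigma$ is an automorphism. It fixes the node
  $p_{02}$ and each of its branches $L_0$ and $L_2$. It also fixes the node
  $p_{13}$, but exchanges its branches $L_1$ and $L_3$. These two nodes
  correspond to the first and third quadrant. Hence $\sigma$ lifts to the surface
  of any adapted fan, and permutes the chains of curves over the two nodes as
  stated. In the open first quadrant we have $u=v=0$ on $D_\nu^\circ$, so the
  action there can be read off from \eqref{eq-swap}.

  Finally, $\sigma$ permutes the toric divisors, the exceptional curve, and the
  strict transforms of $u=1$, $v=1$ and $uv=1$. Neither this permutation nor the
  classes of these curves depend on $K$, so $\sigma$ is uniform.
\end{proof}

A given fan need not have a refinement that is adapted to a given swap, as it
may have rays in the wrong quadrants. So swaps cannot be composed freely if we
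want to obtain morphisms. We will get around this by using swaps whose second and
fourth quadrants are very thin, and passing to a limit.

\begin{definition}[Limits of swaps] \label{def-limit}
  Let $\gamma$ be the cone spanned by $\rho$ and a ray $\rho'$ with
  $\gen{y,\rho'}>0$. A monomial is \emph{positive} if it pairs positively with
  $\rho$ and $\rho'$, and a swap is positive if $u$ and $v$ are. By
  \eqref{eq-swap}, a positive swap induces an automorphism of the ring
  $R=\ZZ[y^{\pm1}][[x]]$ that preserves the ideal $(x)$.

  An automorphism $g$ of $R$ preserving $(x)$ is a \emph{$\gamma$-limit} if the
  following holds for every $m \ge 1$ and every fan $\Delta$ containing $\pm\rho$
  and $\pm\rho'$. There is a fan $\Delta'$ that has the same rays as $\Delta$ in
  $\gamma \cup -\gamma$, and a composition $\psi$ of positive swaps that is a
  uniform morphism $X(\Delta') \to X(\Delta)$ with $\psi^* \equiv g$ modulo
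  $x^m$.
\end{definition}

It follows from the definition that compositions and $x$-adic limits of
$\gamma$-limits are again $\gamma$-limits.

\begin{lemma} \label{lem-limit}
  The following involutions of $R$ are $\gamma$-limits:
  \begin{enumerate}
  \item \label{lem-limit-a}
    $r_{u,\tau}: \chi \mapsto \chi \cdot (u-1)^{-\gen{\chi,\tau}}$, for every
    positive monomial $u$ and every $\tau \in \ZZ^2$ with $\gen{u,\tau}=1$;
  \item \label{lem-limit-b}
    $\iota_\tau: \chi \mapsto (-1)^{\gen{\chi,\tau}} \chi$, for every
    $\tau \in \ZZ^2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For \ref{lem-limit-a}, complete $u$ and $\tau$ to dual bases $(u,w)$ and
  $(\tau,\tau')$. We define the slope of a ray $\nu$ to be
  $\gen{w,\nu}/\gen{u,\nu}$, so that $\tau_t := \tau+t\tau'$ has slope $t$. For
  integers $a<0<b$, we say that a fan has type $[a,b]$ if it contains $\pm\tau'$,
  $\pm\tau_a$, $\pm\tau_b$ and all its finite slopes lie in $[a,b]$.

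  Let $\Delta$ and $m$ be given, and let $c$ be an integer bigger than the
  absolute values of all finite slopes of $\Delta$. As $u$ is positive, all
  slopes in $\gamma \cup -\gamma$ lie between those of $\rho$ and $\rho'$. Hence,
  by adding $\pm\tau'$, $\pm\tau_{-c}$, $\pm\tau_c$ and taking the minimal
  resolution, we can refine $\Delta$ to type $[-c,c]$ without changing it in
  $\gamma \cup -\gamma$.

  For $t>0$ let $\sigma_t$ be the swap associated to $u$ and $v=u^{t-1}w^{-1}$.
  We claim that for $t \ge b+2$ every fan of type $[a,b]$ has a refinement of
  type $[a,t]$ that is adapted to $\sigma_t$, and whose new rays all have slope
  bigger than $b$. Indeed, in the coordinates of this swap we have
    \[ \tau_{t-2}=(1,1), \quad \tau_{t-1}=(1,0), \quad \tau_t=(1,-1), \quad
       \tau'=(0,-1). \]
  Adding the rays $\pm\tau_{b+1},\dots,\pm\tau_t$ gives a smooth fan with the
  correct second and fourth quadrant. One half of its third quadrant is the
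  single cone spanned by $-\tau_{t-2}$ and $-\tau_{t-1}$. Subdividing this cone
  as the mirror image of the other half proves the claim. Symmetrically, for
  $t \le a-2$ there is a refinement of type $[t,b]$, with new slopes smaller than
  $a$, that is adapted to the swap $\sigma_t$ associated to $u$ and
  $v=u^{-t-1}w$.

  Now take $t \ge c+m+1$, and refine our fan successively to the types $[-c,t]$,
  $[-t,t]$ and $[-2t,t]$. Let $\Delta'$ be the last of these fans. By Lemma
  \ref{lem-swap}, the map $\psi = \sigma_t \circ \sigma_{-t} \circ \sigma_{-2t}$
  is a uniform morphism $X(\Delta') \to X(\Delta)$. For each of the three swaps
  $\sigma_j$, the pairings of $v$ with $\rho$ and $\rho'$ are at least
  $t-1-c \ge m$. So $\sigma_j$ is positive, and $\sigma_j^* \equiv r_{u,\tau_j}$
  modulo $x^m$ by \eqref{eq-swap}. Since every $r_{u,\tau_j}$ maps $u-1$ to its
  inverse, we conclude that
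    \[ \psi^*\chi \equiv
       \chi \cdot (u-1)^{-\gen{\chi,\,\tau_t-\tau_{-t}+\tau_{-2t}}}
       = r_{u,\tau}(\chi) \quad \bmod x^m \]
  for $\chi=x$ and $\chi=y$. This shows \ref{lem-limit-a}.

  For \ref{lem-limit-b}, assume first that $\tau$ is primitive and not in
  $\gamma \cup -\gamma$. Then there are monomials $u$ and $w$ such that
  $\gen{u,\tau}=1$, $\gen{w,\tau}=0$, and $w$ is positive. For large $j$ the
  monomial $uw^j$ is positive, and $r_{uw^j,\tau}$ converges to $\iota_\tau$. The
  general case follows, as such vectors $\tau$ generate $\ZZ^2$.
\end{proof}

We now pass to the point $o \in D_+^\circ$ with $y=1$, where $x$ and $z=y-1$ are
local coordinates.

\begin{notation}[Formal automorphisms] \label{not-formal}
  Let $A$ be one of the rings $\ZZ$ and $\Lambda$, and let
  $\mm=(x,z) \subset A[[x,z]]$. We denote by $\calG(A)$ the group of continuous
  $A$-algebra automorphisms $g$ of $A[[x,z]]$ with
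    \[ g(x) \equiv x \bmod x^2 \qquad\text{and}\qquad g(z) \equiv z \bmod x. \]
  The symbol $O(k)$ stands for any operator that maps $(x^j)$ into $(x^{j+k})$
  for all $j \ge 0$. A \emph{vector field of degree $k \ge 1$} is a derivation
    \[ \xi = x^k \, \big( a(z) \, \partial_z + b(z) \, x\partial_x \big)
       \qquad\text{with } a,b \in A[[z]]. \]
  It defines an element $g_\xi \in \calG(A)$ by $x \mapsto x+\xi(x)$ and
  $z \mapsto z+\xi(z)$, and Taylor expansion gives $g_\xi = 1+\xi+O(2k)$.
  Conversely, every element $1+O(k)$ of $\calG(A)$ can be written as
  $1+\xi+O(k+1)$ with a vector field $\xi$ of degree $k$.
\end{notation}

\begin{lemma}[Leading terms] \label{lem-lie}
  Let $H \subset \calG(A)$ be a subgroup, and fix $l \ge 1$. For $k \ge l$ let
  $\hh_k$ be the set of vector fields $\xi$ of degree $k$ such that $H$ contains
  an element $1+\xi+O(k+l)$. Then each $\hh_k$ is an additive group, and
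  $[\hh_j,\hh_k] \subset \hh_{j+k}$.
\end{lemma}

\begin{proof}
  Let $g=1+\xi+O(j+l)$ and $h=1+\eta+O(k+l)$ with $j,k \ge l$. Then
  $g^{-1}=1-\xi+O(j+l)$, and for $j=k$ we have $gh=1+\xi+\eta+O(k+l)$. Moreover,
    \[ ghg^{-1}h^{-1} = 1+(gh-hg)\,g^{-1}h^{-1} = 1+[\xi,\eta]+O(j+k+l).
       \qedhere \]
\end{proof}

\begin{proposition}[Approximation over $\ZZ$] \label{prop-approx}
  Let $g \in \calG(\ZZ)$, let $m \ge 2$, and let $\Delta$ be a fan containing
  $\pm\rho$. Then there are a fan $\Delta'$ containing $\pm\rho$ and a
  composition $\phi$ of swaps such that:
  \begin{enumerate}
  \item $\phi$ is a uniform morphism $X(\Delta') \to X(\Delta)$;
  \item $\phi$ is a local isomorphism at all points of $D_+^\circ$ and
    $D_-^\circ$, and restricts to the identity on both curves;
  \item at $o$ we have $\phi^* \equiv g$ modulo $\mm^m$.
  \end{enumerate}
\end{proposition}

\begin{proof}
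  \textbf{Step 1:} Let $\gamma$ be any cone as in Definition \ref{def-limit}.
  Let $H$ be the group generated by the automorphisms
    \[ r_{u,\tau} \, \iota_\tau: \;
       \chi \mapsto \chi \cdot (1-u)^{-\gen{\chi,\tau}} \]
  of $R$, where $u$ is positive and $\gen{u,\tau}=1$. By Lemma \ref{lem-limit}
  all elements of $H$ are $\gamma$-limits. They fix $x$ modulo $x^2$ and $y$
  modulo $x$, so we can regard $H$ as a subgroup of $\calG(\ZZ)$. We claim that
  every element of $\calG(\ZZ)$ is congruent to an element of $H$ modulo
  $\mm^m$.

  Apply Lemma \ref{lem-lie} with $l=1$. For large $i$ the monomial $u=xy^i$ is
  positive. Taking $\tau=(1,0)$ and $\tau=(1-i,1)$, we see that $\hh_1$ contains
  $xy^i \, x\partial_x$ and $xy^i \, y\partial_y$. Next, we have
    \[ [\, xy^i \, y\partial_y , \; x^ky^j \, x\partial_x \,]
       = x^{k+1} y^{i+j} \, (j \, x\partial_x - y\partial_y). \]
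  Comparing this formula for $(i+1,j)$ and $(i,j+1)$, it follows by induction on
  $k$ that $\hh_k$ contains $x^ky^i \, x\partial_x$ and $x^ky^i \, y\partial_y$
  for all large $i$. The large powers of $y$ span $\ZZ[z]/(z^m)$. So every vector
  field $\xi$ of degree $k$ is a sum $\xi'+\xi''$, where $\xi' \in \hh_k$ and
  $\xi''$ is divisible by $z^m$.

  Now let $f=1+\xi+O(k+1)$ be in $\calG(\ZZ)$, and choose $h=1+\xi'+O(k+1)$ in
  $H$. Then $g_{\xi''}^{-1} f h^{-1} = 1+O(k+1)$, and $g_{\xi''}$ is the identity
  modulo $\mm^m$. As the elements $1+O(m)$ are also the identity modulo $\mm^m$,
  the claim follows by descending induction on $k$.

  \textbf{Step 2:} Positive swaps preserve $D_\rho$ and $D_{\rho'}$, but they may
  move $D_-$. So we first move $D_-$ to such a divisor $D_{\rho'}$. Let $\sigma$
  be the swap associated to $u=xy^j$ and $v=u^3y$. A vector $(a,b) \in \ZZ^2$
  lies in its open second or fourth quadrant only if $j<-\frac ab<j+\frac13$. We
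  choose $j$ so large that $\Delta$ has no such rays. We have $\tau=(4j+1,-4)$,
  and hence $\sigma^*x \equiv -x$ modulo $x^2$ and $\sigma^*y \equiv y$ modulo
  $x$. So $\sigma^*$ acts on $\ZZ[[x,z]]$ and normalizes $\calG(\ZZ)$.

  In the coordinates of $\sigma$ we have $\rho=(1,3)$. Let $\rho'=(-3,-1)$ be the
  mirror image of $-\rho$. Then $\gen{y,\rho'}=8$, and the cone $\gamma$ spanned
  by $\rho$ and $\rho'$ contains the second quadrant. Choose a refinement
  $\Delta_1$ of $\Delta$ that is adapted to $\sigma$ and contains $\pm\rho'$. By
  Step 1 there is an $h \in H$ with $h \equiv \sigma^*g\,\sigma^*$ modulo
  $\mm^m$. As $h$ is a $\gamma$-limit, there is a composition of positive swaps
  $\psi: X(\Delta_2) \to X(\Delta_1)$ as in Definition \ref{def-limit}, with
  $\psi^* \equiv h$ modulo $x^m$.

  A positive swap acts on $x$ modulo $x^2$ and on $y$ modulo $x$ in the same way
  as its sign change $\iota_\tau$. Since $h$ fixes both, the vectors $\tau$ of
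  the swaps in $\psi$ add up to an element of $2\ZZ^2$. By Lemma \ref{lem-swap},
  the map $\psi$ is therefore the identity on $D_\rho^\circ$ and
  $D_{\rho'}^\circ$, and a local isomorphism along these curves.

  The fans $\Delta_2$ and $\Delta_1$ agree on $\gamma \cup -\gamma$, and thus on
  the second and fourth quadrant of $\sigma$. So $\Delta_2$ has a refinement
  $\Delta'$ adapted to $\sigma$. By Lemma \ref{lem-swap} the swap $\sigma$
  preserves $D_+^\circ$ and exchanges $D_-^\circ$ with $D_{\rho'}^\circ$. Hence
  $\phi=\sigma \circ \psi \circ \sigma$ has the required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Jets to Tropical Curves} \label{sec-jets}

Throughout this section, $M$ is connected and numbered as in Construction
\ref{constr-parameters}.

\subsection{Elementary transformations}

So far we have used only four lines of the arrangement. The others will enter
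through the points $q_1,\dots,q_s$. By Construction \ref{constr-four} the
functions $x$ and $y$ identify $L_0$ with $D_+$ and $L_1$ with $D_-$, so we can
regard the $q_i$ as distinct points of $D_+^\circ \cup D_-^\circ$.

\begin{notation} \label{not-xe}
  For a plane $E$ and a fan $\Delta$ containing $\pm\rho$, let $X_E(\Delta)$ be
  the blow-up of $X(\Delta)$ in $q_1,\dots,q_s$. We keep the names $D_\pm^\circ$
  for the strict transforms of these curves. The Picard lattice of $X_E(\Delta)$
  does not depend on $E$. A collection of morphisms between such surfaces, one
  for each $E$, is called \emph{uniform} if the pull-back maps on Picard groups
  do not depend on $E$.
\end{notation}

\begin{definition}[Approximable automorphisms] \label{def-approximable}
  An element $g \in \calG(\Lambda)$ is \emph{approximable} if the following holds
  for every $m \ge 2$ and every fan $\Delta$ containing $\pm\rho$. There is a fan
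  $\Delta'$ containing $\pm\rho$, and for each plane $E$ a birational morphism
  $\phi_E: X_E(\Delta') \to X_E(\Delta)$, such that:
  \begin{enumerate}
  \item the morphisms $\phi_E$ are uniform;
  \item \label{def-approximable-b}
    $\phi_E$ is a local isomorphism at all points of $D_+^\circ$ and $D_-^\circ$,
    and restricts to the identity on both curves;
  \item at $o$ we have $\phi_E^* \equiv g_E$ modulo $\mm^m$.
  \end{enumerate}
\end{definition}

Products of approximable elements are approximable. Note also that a birational
morphism of smooth projective surfaces has connected fibers. If it satisfies
\ref{def-approximable-b}, it is therefore an isomorphism over a neighborhood of
$D_+^\circ \cup D_-^\circ$. It then lifts to the blow-ups of both surfaces in any
point of these curves, and the lift matches the two new exceptional classes. So
by Proposition \ref{prop-approx} all elements of $\calG(\ZZ)$ are approximable.

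\begin{lemma}[Conjugation by elementary transformations] \label{lem-elementary}
  For $i=1,\dots,s$ set $h_i=1+\kappa_i z$, and let $\mu_i$ be the map
  $(x,y) \mapsto (x\,h_i^{-\epsilon_i},y)$. Then $\mu_i^* \, g \,(\mu_i^*)^{-1}$
  is approximable for all $g \in \calG(\ZZ)$.
\end{lemma}

\begin{proof}
  Let $\Delta$ and $m$ be given, and let $\tilde\Delta$ be the image of $\Delta$
  under the piecewise linear map $(a,b) \mapsto (a-\epsilon_i \min(b,0),b)$. This
  is again a fan containing $\pm\rho$. On the toric surfaces of both fans, $y$ is
  a morphism to $\PP^1$ that is a trivial $\PP^1$-bundle over $K^*$.

  Fix a plane $E$ and set $\lambda=y(q_i) \neq 0,1$. As a function of $y$, the
  specialization of $h_i$ has a simple zero at $\lambda$, a simple pole at
  $\infty$, and the value $1$ at $1$. Hence $\mu_i$ is an isomorphism of the two
  toric surfaces over $\PP^1 \backslash \{\lambda\}$ that fixes $(1,1)$. Over
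  $\lambda$ it blows up $q_i$ and contracts the strict transform of the fiber to
  the point $\tilde q_i$ with $y=\lambda$ on the other one of the two sections
  $D_\pm$. So it is an isomorphism
    \[ \mu_i: \; \mathrm{Bl}_{q_i} X(\Delta) \longrightarrow
       \mathrm{Bl}_{\tilde q_i} X(\tilde\Delta) \]
  that restricts to the identity on $D_\pm^\circ$. It matches the strict
  transforms of the toric divisors and the exceptional curves over $(1,1)$, and
  it maps the exceptional curve over $q_i$ to the strict transform of the fiber
  through $\tilde q_i$. Thus it is uniform.

  Now let $\phi: X(\tilde\Delta') \to X(\tilde\Delta)$ approximate $g$ as in
  Proposition \ref{prop-approx}, and lift it to the blow-ups in $\tilde q_i$. Let
  $\Delta'$ be the preimage of $\tilde\Delta'$ under the piecewise linear map
  above. Then $\mu_i^{-1} \circ \phi \circ \mu_i$ is a uniform morphism
  $\mathrm{Bl}_{q_i} X(\Delta') \to \mathrm{Bl}_{q_i} X(\Delta)$. It satisfies
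  Definition \ref{def-approximable} \ref{def-approximable-b} and has the required
  expansion at $o$. Lifting it to the blow-ups in the other points $q_j$ finishes
  the proof.
\end{proof}

\subsection{Prescribing a jet}

An element $g \in \calG(\Lambda)$ describes the formal map
$(x,z) \mapsto (g(x),g(z))$. It takes the curve $z=0$ to the graph of a power
series in $x\Lambda[[x]]$. We will now see that arbitrarily many consecutive
coefficients of this series can be prescribed, provided that they start late
enough.

\begin{definition}[Attainable jets] \label{def-attainable}
  A polynomial $\varphi \in x\Lambda[x]$ is \emph{attainable to order $N$} if
  there is an approximable element of $\calG(\Lambda)$ that takes the curve $z=0$
  to the graph of a series congruent to $\varphi$ modulo $x^{N+1}$.
\end{definition}

\begin{proposition} \label{prop-jet}
  Let $\varphi_0 \in x\ZZ[x]$, and let $f \in \Lambda[x]$ have degree less than
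  $l$. Then for all large $k$ the polynomial $\varphi_0+x^kf$ is attainable to
  order $k+l-1$.
\end{proposition}

\begin{proof}
  Let $H \subset \calG(\Lambda)$ be generated by $\calG(\ZZ)$ and its conjugates
  under $\mu_1^*,\dots,\mu_s^*$. By Lemma \ref{lem-elementary} all its elements
  are approximable. Consider the groups $\hh_k$ of Lemma \ref{lem-lie} for the
  given $l$. For $k \ge l$ they contain all vector fields of degree $k$ over
  $\ZZ$, because $g_\xi=1+\xi+O(2k)$. They also contain the conjugates of these
  vector fields, because $\mu_i^*$ preserves the degree in $x$. We set
    \[ V_k = \{ c \in \Lambda :
         \xi(z) \equiv c\,x^k \bmod z \text{ for some } \xi \in \hh_k \}. \]
  This is an additive group containing $1$.

  Let $j,k \ge l$, and let $\xi \in \hh_k$ satisfy $\xi(z) \equiv c\,x^k$ modulo
  $z$. Then $[\xi,x^jz\,\partial_z](z) \equiv c\,x^{j+k}$, and so
  \begin{equation} \label{eq-shift}
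    V_k \subset V_{j+k}.
  \end{equation}
  Next, the conjugate of $x^j\partial_z$ under $\mu_i^*$ is the derivation that
  annihilates $x\,h_i^{-\epsilon_i}$ and maps $z$ to $x^j h_i^{-\epsilon_i j}$.
  Subtracting $x^j\partial_z$ from it, we obtain the element
    \[ \eta = x^j \, \Big( (h_i^{-\epsilon_i j}-1) \, \partial_z
         + \epsilon_i \kappa_i \, h_i^{-\epsilon_i j-1} \, x\partial_x \Big) \]
  of $\hh_j$. It satisfies $\eta(z) \equiv -\epsilon_i j \kappa_i \, x^j z$
  modulo $z^2$, and $\eta(x) \equiv \epsilon_i \kappa_i \, x^{j+1}$ modulo $z$.
  Hence
    \[ [\eta,\xi](z) = \eta(\xi(z))-\xi(\eta(z))
         \equiv \epsilon_i \, (k+j) \, \kappa_i \, c \, x^{j+k}
         \quad \bmod z, \]
  which means that $(j+k)\,\kappa_i c \in V_{j+k}$. Using this for $j$ and $j+1$,
  together with \eqref{eq-shift}, we see that $\kappa_i c$ lies in $V_{k'}$ for
  all large $k'$. It follows by induction on the degree that every element of
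  $\Lambda$ lies in $V_k$ for all large $k$.

  Write $f=\sum_{j<l} c_jx^j$, and let $k \ge l$ be so large that
  $c_j \in V_{k+j}$ for all $j$. The product of corresponding elements of $H$ has
  the form $1+\xi_0+\cdots+\xi_{l-1}+O(k+l)$, where $\xi_j$ has degree $k+j$ and
  $\xi_j(z) \equiv c_j x^{k+j}$ modulo $z$. It takes the point $(t,0)$ to a point
  $(x,z)$ with
    \[ x \equiv t \bmod t^{k+1} \qquad\text{and}\qquad
       z \equiv t^k f(t) \bmod t^{k+l}. \]
  Since $k \ge l$, the image curve is the graph of a series congruent to $x^kf$
  modulo $x^{k+l}$. It remains to compose with the map
  $(x,z) \mapsto (x,z+\varphi_0(x))$, which belongs to $\calG(\ZZ)$.
\end{proof}

\subsection{The tropical curve of a linear system}

In a compactification of $E$, the curve $z=0$ is the boundary component over
$p_{01}$, and $o$ is a node. Contact with this curve at $o$ is therefore a
tropical condition. Through the morphisms $\phi_E$, so is contact with any
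attainable jet.

\begin{construction}[Linear systems with contact conditions]
    \label{constr-system}
  Let $\varphi$ be attainable to order $N \ge 1$. Let
  $\Pi \subset \RR_{\ge0} \times \RR$ be a $2$-dimensional lattice polygon with
  an edge on the line $\{0\} \times \RR$. Its toric surface $Y_\Pi$ contains the
  orbit $D_+^\circ$, which corresponds to this edge. The sections of $\calO(1)$
  on $Y_\Pi$ are the Laurent polynomials $F(x,y)$ with support in $\Pi$.

  For a plane $E$, the \emph{contact order} of $F$ is the order in $x$ of
  $F(x,1+\varphi_E(x))$. We denote by $W_E$ the space of all sections of contact
  order at least $N$. An element $F \in W_E$ is called \emph{transversal} if
  $F(0,y)$ has a simple zero at $y=1$.
\end{construction}

\begin{proposition}[Realizability in terms of $W_E$] \label{prop-transfer}
  In the situation of Construction \ref{constr-system}, assume that for at least
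  one plane there is a section of contact order exactly $N$. Then there is a
  tropical curve $C$ such that the following holds for every plane $E$.
  \begin{enumerate}
  \item \label{prop-transfer-a}
    If $C$ is realizable in $E$, then $W_E$ has a transversal element.
  \item \label{prop-transfer-b}
    Assume that $W_E$ has a transversal element and an element of contact order
    exactly $N$, and that all its base points on $Y_\Pi$ lie in
    $D_+^\circ \backslash \{q_1,\dots,q_s\}$. Then $C$ is realizable in $E$. If
    moreover the map defined by $W_E$ has a $2$-dimensional image, $C$ is
    realizable by an irreducible and reduced curve.
  \item \label{prop-transfer-c}
    If $\varphi_E=0$ and $\Pi \subset [0,N-1] \times \RR$, then no positive
    multiple of $C$ is realizable in $E$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Choose a fan $\Delta$ that contains $\pm\rho$ and refines the normal fan of
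  $\Pi$. Apply Definition \ref{def-approximable} with $m=N+1$ to an element that
  attains $\varphi$. We obtain uniform morphisms
  $\phi_E: X_E(\Delta') \to X_E(\Delta)$ that take the germ $z=0$ to the graph of
  $\varphi_E$ modulo $x^{N+1}$. We may assume that $\Delta'$ refines the fan
  $\Delta_0$ with the eight rays $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$.

  By Construction \ref{constr-four}, the surface $X_E(\Delta_0)$ is the blow-up
  of $\overline E$ in $p_{23}$ and all intersection points on $L_0 \cup L_1$. Its
  eight toric fixed points are nodes of the boundary of $E$, and they lie on
  exceptional curves. So if we blow up the remaining intersection points in
  $X_E(\Delta')$, we arrive at a surface as in Construction \ref{constr-compact}.
  On it, $o$ is the node where $L_0$ meets the exceptional curve $B$ over
  $p_{01}$, which is given by $z=0$. We now blow up $N$ times the point over $o$
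  on the strict transform of $B$. Each center is a node, so the result is a
  compactification $E_\Sigma$, with $\Sigma$ independent of $E$. Let
  $e_1,\dots,e_N$ be the total transforms of these last exceptional curves, and
  set
    \[ \pi: E_\Sigma \to X_E(\Delta') \xrightarrow{\phi_E} X_E(\Delta) \to Y_\Pi
       \qquad\text{and}\qquad
       \calL = \pi^*\calO(1) - e_1 - \cdots - e_N. \]
  The sections of $\calL$ are those sections of $\calO(1)$ whose pull-back under
  $\phi_E$ lies in the ideal $(z,x^N)$ at $o$. In other words, they are the
  elements of $W_E$.

  The boundary components of $E_\Sigma$ and the pull-backs of the generators of
  the Picard group of $X_E(\Delta')$ are combinations of the class of a line and
  the exceptional classes, with coefficients that depend only on $M$ and
  $\Sigma$. As the $\phi_E$ are uniform, the numbers $\calL \cdot B_\nu$ are
  therefore independent of $E$. Let us check that they are non-negative. On $L_0$
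  we get the lattice length of an edge of $\Pi$ minus $1$. On the curves over $o$
  we get $0$ or $1$. A section of contact order exactly $N$ gives a non-zero
  section of $\calL$ on $B$. On all other components $\calL$ agrees with the nef
  class $\pi^*\calO(1)$. So by Lemma \ref{lem-classes} these numbers define a
  tropical curve $C$, and $kC$ is realizable in $E$ if and only if some member of
  $|k\calL|$ avoids all nodes.

  To show \ref{prop-transfer-a}, let $F \in W_E$ define a member that avoids the
  nodes. Its restriction to $L_0$ is the divisor of $F(0,y)$ minus the point $o$.
  As it avoids the node over $o$, the element $F$ is transversal.

  For \ref{prop-transfer-b}, let $F \in W_E$ be general. Then $F$ is transversal
  and has contact order exactly $N$, so $\phi_E^*F = az+bx^N$ with units $a$ and
  $b$ at $o$. Over $o$, the corresponding member of $|\calL|$ is thus smooth and
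  meets only the last exceptional curve, in a point that is not a node. Over
  $D_+^\circ \backslash \{o,q_1,\dots,q_s\}$ the map $\pi$ is an isomorphism, and
  the preimage of this set is $L_0$ without its nodes. Hence the nodes that do
  not lie over $o$ are not mapped to base points, and our general member avoids
  them as well. So $C$ is realizable. All base points of $|\calL|$ lie in the
  boundary, so it has no fixed components. If the image is $2$-dimensional, the
  general member is then irreducible by Bertini's theorem, which holds in any
  characteristic \cite[Th\'eor\`eme 6.3]{Jou83}. It is reduced since it has a
  smooth point.

  For \ref{prop-transfer-c}, let $Z \subset E_\Sigma$ be the strict transform
  under $\pi$ of the closure of the curve $y=1$ in $Y_\Pi$. The number
  $\pi^*\calO(1) \cdot Z$ is the horizontal width of $\Pi$, and so it is at most
  $N-1$. As $\varphi_E=0$, the image of $Z$ in $X_E(\Delta')$ is smooth at $o$
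  and agrees with $B$ modulo $x^{N+1}$. Hence $e_j \cdot Z=1$ for all $j$, and
  $Z$ passes through the node of $B$ over $o$. We conclude that
  $\calL \cdot Z<0$. So every member of $|k\calL|$ contains $Z$, and with it a
  node.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Realizability Loci} \label{sec-loci}

\subsection{Universality}

It remains to choose a jet and a polygon for which the existence of a transversal
element is a given constructible condition. We first write this condition as a
comparison of two orders of vanishing, and then as a system of linear equations.
For a polynomial in $z$ we denote by $\ord$ its order at $z=0$.

\begin{lemma}[Constructible sets as comparisons of orders] \label{lem-orders}
  Let $M$ be connected, and let $S$ be a constructible set of planes. Then there
  are $P,Q \in \Lambda[z]$, with $Q$ monic of some degree $d \ge 3$ and
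  $\deg P<d$, such that for every plane $E$:
  \begin{enumerate}
  \item \label{lem-orders-a}
    $E \in S$ if and only if $\ord P_E \ge \ord Q_E$;
  \item \label{lem-orders-b}
    $Q_E$ vanishes neither at $y=0$ nor at any of the values $y=y(q_i)$, where
    $y=1+z$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma \ref{lem-parameters}, the set $S$ is defined by a constructible subset
  $S'$ of $\Spec \Lambda$. We choose $g_0,g_1,\ldots \in \Lambda$ inductively. As
  long as the common zero set $Z$ of $g_0,\dots,g_{i-1}$ is not empty, it has a
  non-empty open subset that is contained in $S'$ or disjoint from $S'$. We can
  take this subset to be of the form $Z \cap \{g_i \neq 0\}$. As $\Lambda$ is
  Noetherian, the process stops with elements $g_0,\dots,g_m$ that have no common
  zero. Let $I$ be the set of indices for which the open subset is disjoint from
  $S'$. With $d=m+s+3$ and $h_i$ as in Lemma \ref{lem-elementary}, we set
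    \[ P = \sum_{i \in I} g_i z^i \qquad\text{and}\qquad
       Q = z^d + z \, y \, h_1 \cdots h_s \sum_{i=0}^m g_i z^i. \]
  For a plane $E$ let $i$ be the first index with $(g_i)_E \neq 0$, so that
  $E \in S$ if and only if $i \notin I$. Then $\ord Q_E=i+1$. Moreover,
  $\ord P_E=i$ if $i \in I$, and $\ord P_E>i$ otherwise. This shows
  \ref{lem-orders-a}. At the points in \ref{lem-orders-b} we have
  $Q_E=z^d \neq 0$.
\end{proof}

The next lemma is a form of the classical uniqueness of Pad\'e approximants.

\begin{lemma} \label{lem-pade}
  Let $P,Q \in K[z]$ with $\deg P<\deg Q=d$, and let $f$ be the quotient of
  $z^{2d}P$ by $Q$ in the division with remainder. For $G \in K[z]$ of degree at
  most $d$, the coefficients of $z^d,\dots,z^{2d-1}$ in $Gf$ vanish if and only
  if $Q$ divides $GP$. In particular, there is such a polynomial with
  $G(0) \neq 0$ if and only if $\ord P \ge \ord Q$.
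\end{lemma}

\begin{proof}
  Write $z^{2d}P=Qf+f'$ with $\deg f'<d$. For any $J \in K[z]$ we have
    \[ z^{2d} \, (GP-QJ) = Q \, (Gf-z^{2d}J) + Gf', \]
  and $\deg (Gf')<2d$. So $GP=QJ$ holds if and only if $\deg(Gf-z^{2d}J)<d$,
  which proves the first statement. If $Q$ divides $GP$ and $G(0) \neq 0$, then
  $\ord P \ge \ord Q$. For the converse take $G=Q/z^{\ord Q}$.
\end{proof}

\begin{theorem}[Universality of realizability loci] \label{thm-main}
  Let $M$ be connected. A set $S$ of planes is the realizability locus of a
  tropical curve in $B(M)$ if and only if it is constructible. In this case the
  tropical curve can be chosen to be realizable by an irreducible and reduced
  curve in every plane of $S$.
\end{theorem}

\begin{proof}
  One direction is Lemma \ref{lem-constructible}. So let $S$ be constructible.
  Take $P$, $Q$, $d$ as in Lemma \ref{lem-orders}, and let $f \in \Lambda[z]$ be
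  the quotient of $z^{2d}P$ by the monic polynomial $Q$. It has degree less than
  $2d$. For a large integer $k \ge 2d$ we set
    \[ a=k+2d, \qquad b=k+d-1, \qquad N=2a+1, \]
  so that $b<a<2b$. By Proposition \ref{prop-jet} with $l=4d$, the polynomial
    \[ \varphi = x^2 + x^{2k+2} f(x^2) \]
  is attainable to order $N$. Let $\Pi$ be the quadrilateral with the vertices
  $(0,0)$, $(3,0)$, $(1,2b)$, $(0,d+1)$. The polynomials with support in $\Pi$
  are those of the form
    \[ F = A_0 + A_1 x + A_2 x^2 + A_3 x^3, \]
  where $A_0,A_1,A_2,A_3 \in K[y]=K[z]$ have degrees at most $d+1$, $2b$, $b$,
  $0$, respectively.

  We fix a plane $E$, omit it from the notation for specializations, and compute
  $W_E$. Let $r=1+z^kf(z)$. The equation $z=x^2\,r(z)$ has a unique solution
  $z \in x^2K[[x^2]]$. It is congruent to $x^2$ modulo $x^{2k+2}$, and hence to
  $\varphi$ modulo $x^{4k+2}$. As $4k+2 \ge N+1$, we can use this solution in
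  place of $\varphi$ to compute contact orders up to $N$. Substituting it into
  $F$ gives
    \[ \Big( A_0 + A_2 \, \frac zr \Big)
       + x \, \Big( A_1 + A_3 \, \frac zr \Big), \]
  where the first summand is even in $x$ and the second one is odd. Therefore
  $F \in W_E$ if and only if
  \begin{equation} \label{eq-system}
    A_0=zG, \qquad A_2 \equiv -Gr \bmod z^a, \qquad
    A_1 \equiv -A_3 \, \frac zr \bmod z^a
  \end{equation}
  for a polynomial $G$ of degree at most $d$. The element $F$ is transversal if
  and only if $G$ does not vanish at $z=0$.

  The last condition in \eqref{eq-system} can always be solved for $A_1$, as
  $a<2b$. The second one can be solved for $A_2$ if and only if the coefficients
  of $z^{b+1},\dots,z^{a-1}$ in $Gr$ vanish. These are the coefficients of
  $z^d,\dots,z^{2d-1}$ in $Gf$. So Lemmas \ref{lem-orders} and \ref{lem-pade}
  show that $G=Q$ always occurs, and that
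  \begin{equation} \label{eq-test}
    \text{$W_E$ has a transversal element if and only if $E \in S$.}
  \end{equation}

  To find the base points, note that for every $E$ the space $W_E$ contains
  elements
    \[ F_1=xz^a, \qquad F_2=xz^{2b}, \qquad F_3=A_1x+x^3, \qquad
       F_4=zQ+A_2x^2, \]
  where $A_1$ is divisible by $z$. Let us go through the orbits of $Y_\Pi$.
  \begin{itemize}
  \item On the torus, $F_1$ vanishes only for $z=0$, and there $F_3=x^3$ does not
    vanish.
  \item On the orbit of the bottom edge, $F_1$ restricts to the monomial $\pm x$.
  \item At the vertex $(3,0)$, the section $F_3$ does not vanish.
  \item At the vertex $(1,2b)$ and on the orbits of its two edges, $F_2$
    restricts to the monomial $xy^{2b}$.
  \item On the divisor of the left edge, $F_4$ restricts to $zQ$. By Lemma
    \ref{lem-orders} it vanishes neither at the two fixed points nor at any of
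    the points $q_i$.
  \end{itemize}
  Hence all base points lie in $D_+^\circ \backslash \{q_1,\dots,q_s\}$.
  Moreover, $F_1$ has contact order exactly $N$, and the functions $F_2/F_1$ and
  $F_3/F_1$ are algebraically independent. The theorem now follows from
  \eqref{eq-test} and Proposition \ref{prop-transfer} \ref{prop-transfer-a} and
  \ref{prop-transfer-b}.
\end{proof}

For open sets there is a simpler choice, for which the obstruction is a negative
intersection number and thus applies to all multiples of the curve.

\begin{theorem}[Open loci and multiples] \label{thm-open}
  Let $M$ be connected, and let $S$ be a non-empty open set of planes. Then there
  is a tropical curve in $B(M)$ that is realizable in every plane of $S$, and
  that has no realizable positive multiple in any other plane.
\end{theorem}

\begin{proof}
  By Lemma \ref{lem-parameters} there are $g_0,\dots,g_m \in \Lambda$ such that
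  $E \in S$ if and only if not all $(g_i)_E$ are zero. By Proposition
  \ref{prop-jet} with $l=m+2$, the polynomial $\varphi=x^k \sum_i g_ix^i$ is
  attainable to order $N=k+m+1$ for large $k$. Let $\Pi=[0,N-1] \times [0,1]$, so
  that $Y_\Pi=\PP^1 \times \PP^1$.

  For $E \in S$ let $cx^j$ be the lowest term of $\varphi_E$, where
  $1 \le j \le N-1$. Then $W_E$ contains the four elements
    \[ z-\varphi_E, \qquad x^{N-j}z, \qquad x^{N-1}z, \qquad
       x^{N-1-j}z-c\,x^{N-1}. \]
  The first one is transversal, and the second one has contact order exactly $N$.
  The third one vanishes only on the lines $x=0$ and $z=0$. On these two lines
  the first and the fourth element, respectively, vanish only at $o$. So $o$ is
  the only base point. As $S$ is not empty, Proposition \ref{prop-transfer}
  applies, and by its part \ref{prop-transfer-b} the resulting curve is
  realizable in all planes of $S$. For $E \notin S$ we have $\varphi_E=0$, and
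  the statement follows from part \ref{prop-transfer-c}.
\end{proof}

\subsection{Reconstructing a plane from its tropical curves}

We can now recover the information about $E$ that is lost in the passage to
$B(M)$.

\begin{corollary}[Torelli theorem] \label{cor-torelli}
  Let $M$ be connected, and let $E$ and $E'$ be two planes with matroid $M$, over
  possibly different fields. The following are equivalent:
  \begin{enumerate}
  \item \label{cor-torelli-a}
    The same tropical curves are realizable in $E$ and in $E'$.
  \item \label{cor-torelli-b}
    Every tropical curve that is realizable in $E$ is realizable in $E'$.
  \item \label{cor-torelli-c}
    The same tropical curves have a realizable positive multiple in $E$ and in
    $E'$.
  \item \label{cor-torelli-d}
    There is an isomorphism between the fields generated by the parameters of $E$
    and of $E'$ that maps $\kappa_i(E)$ to $\kappa_i(E')$ for all $i$.
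  \end{enumerate}
  If both planes are complex, these conditions hold if and only if $E'$ is a
  torus translate of the image of $E$ under an automorphism of $\CC$.
\end{corollary}

\begin{proof}
  Condition \ref{cor-torelli-d} means that the same elements of $\Lambda$ vanish
  at $E$ and at $E'$. By Lemmas \ref{lem-constructible} and \ref{lem-parameters}
  it implies \ref{cor-torelli-a}, which clearly implies \ref{cor-torelli-b} and
  \ref{cor-torelli-c}. If \ref{cor-torelli-d} fails, some $g \in \Lambda$
  vanishes at exactly one of the two planes. Then one of the constructible sets
  $\{g=0\}$ and $\{g \neq 0\}$ contains $E$ but not $E'$, so \ref{cor-torelli-b}
  fails by Theorem \ref{thm-main}. Theorem \ref{thm-open} for the open set
  $\{g \neq 0\}$ shows that \ref{cor-torelli-c} fails too. The last statement
  follows from Lemma \ref{lem-parameters}, since every isomorphism between
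  finitely generated subfields of $\CC$ extends to an automorphism of $\CC$.
\end{proof}

\begin{corollary}[Sets of characteristics] \label{cor-char}
  Let $S$ be a subset of $\{0\} \cup \{\text{primes}\}$. There is a tropical
  curve in $L^3_2$ that is realizable in the plane $x_0+x_1+x_2+x_3=0$ in exactly
  the characteristics in $S$ if and only if $S$ or its complement is a finite set
  of primes.
\end{corollary}

\begin{proof}
  Here $s=0$ and $\Lambda=\ZZ$, and these sets are the constructible subsets of
  $\Spec \ZZ$. So the claim follows from Theorem \ref{thm-main}.
\end{proof}

\begin{example}[Five general lines] \label{ex-five}
  Let $M$ be the uniform matroid of rank $3$ on five elements. Up to translation,
  its planes are given by $x_0+x_1+x_2+x_3=0$ and $x_4=a\,x_0+b\,x_1+x_3$, with
  $a,b \notin \{0,1\}$ and $a \neq b$. The line $L_4$ meets $L_1$ in
  $(-1:0:1-a:a)$ and $L_0$ in $(0:-1:1-b:b)$, so the parameters are just $a$ and
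  $b$. By Theorem \ref{thm-main}, for any polynomials
  $g_1,\dots,g_m \in \ZZ[a,b]$ there is a tropical curve in $B(M)$ that is
  realizable exactly for $g_1=\cdots=g_m=0$. The polynomials $a-2$ and $b-3$, and
  the polynomial $b^2-a^3-17$, give the two curves mentioned in the introduction.
\end{example}

Finally, let us show that the remaining matroids behave in the opposite way.

\begin{proposition}[Disconnected matroids] \label{prop-disconnected}
  If $M$ is not connected, a tropical curve in $B(M)$ is realizable either in all
  planes with matroid $M$ or in none.
\end{proposition}

\begin{proof}
  As $M$ is simple and of rank $3$, one of its components is a single element,
  say $0$. Then $x_1,\dots,x_n$ are pairwise independent linear forms on a
  projective line, and the bases of $M$ are the sets $\{0,i,i'\}$. Write a form
  of degree $d$ on $\overline E$ as $\sum_j f_j \, x_0^{d-j}$, with binary forms
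  $f_j$ of degree $j$. Let $\ord_i f_j$ be the order of $f_j$ at the zero of
  $x_i$. If $f_j \neq 0$ is written in the coordinates $x_i$ and $x_{i'}$, the
  smallest exponent of $x_i$ is $\ord_i f_j$ and the largest one is
  $j-\ord_{i'} f_j$.

  The criterion recalled before Lemma \ref{lem-constructible} therefore only
  involves the set of $j$ with $f_j \neq 0$ and the numbers $\ord_i f_j$. But for
  any $n$ distinct points on a line over any algebraically closed field, the
  possible orders of a non-zero form of degree $j$ are the $n$-tuples of
  non-negative integers with sum at most $j$. So the answer does not depend on
  the plane.
\end{proof}

\begin{thebibliography}{CLTU23}

\bibitem[AK06]{AK06}
F.~Ardila and C.~J. Klivans, \emph{The Bergman complex of a matroid and
phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006), 38--49.

\bibitem[Ani83]{Ani83}
D.~J. Anick, \emph{Limits of tame automorphisms of $k[x_1,\dots,x_N]$},
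J. Algebra \textbf{82} (1983), 459--468.

\bibitem[BG14]{BG14}
A.~L. Birkmeyer and A.~Gathmann, \emph{Realizability of tropical curves in a
plane in the non-constant coefficient case}, arXiv:1412.3035.

\bibitem[BK12]{BK12}
T.~Bogart and E.~Katz, \emph{Obstructions to lifting tropical curves in surfaces
in 3-space}, SIAM J. Discrete Math. \textbf{26} (2012), 1050--1067.

\bibitem[BS15]{BS15}
E.~Brugall\'e and K.~Shaw, \emph{Obstructions to approximating tropical curves in
surfaces via intersection theory}, Canad. J. Math. \textbf{67} (2015), 527--572;
numbering as in arXiv:1110.0533.

\bibitem[CLTU23]{CLTU23}
A.-M. Castravet, A.~Laface, J.~Tevelev, and L.~Ugaglia, \emph{Blown-up toric
surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. \textbf{800}
(2023), 1--44.

\bibitem[GHK15]{GHK15}
M.~Gross, P.~Hacking, and S.~Keel, \emph{Birational geometry of cluster
algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.

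\bibitem[GSW13]{GSW13}
A.~Gathmann, K.~Schmitz, and A.~L. Winstel, \emph{The realizability of curves in
a tropical plane}, arXiv:1307.5686v1.

\bibitem[Jou83]{Jou83}
J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math.,
vol.~42, Birkh\"auser, 1983.

\bibitem[KP11]{KP11}
E.~Katz and S.~Payne, \emph{Realization spaces for tropical fans}, Combinatorial
aspects of commutative algebra and algebraic geometry, Abel Symp., vol.~6,
Springer, 2011, pp.~73--88.

\bibitem[Mn\"e88]{Mne88}
N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties}, Topology and geometry:
Rohlin Seminar, Lecture Notes in Math., vol.~1346, Springer, 1988, pp.~527--543.

\bibitem[ST08]{ST08}
B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties},
Math. Res. Lett. \textbf{15} (2008), 543--562.

\bibitem[Tri18]{Tri18}
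P.~Tripoli, \emph{An algorithm for the tropical realizability problem for
families of curves}, arXiv:1803.04491.

\end{thebibliography}

\end{document}
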